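# Global Late-Time Attractors in Interacting Scalar-Torsion Gravity with a Positive Power-Law Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the future of every expanding flat solution of scalar-torsion gravity with a coupling $F(\phi)T^n$, exponential potentials, interacting dark matter and radiation. The result covers $n\ge1$, $F>0$ and a positive scalar kinetic term, outside six explicit hypersurfaces in parameter space. Each solution is future complete. It tends to de Sitter space, a general-relativistic scaling solution, a matter–torsion scaling solution, or one of three torsion-dominated power laws. The last three lie at infinity in the Hubble-normalized phase space. For $n=1$ and $n\ge3/2$ the parameters alone fix the outcome, while for $1<n<3/2$ two attractors can coexist. The proof is analytic and rests on a new monotone function.

**Keywords:** Sorkin-Schutz formalism, $f(T,\phi)$ gravity, global attractors, monotone functions

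## I. INTRODUCTION

Supernova distances show that the expansion of the Universe is accelerating [1]. A dynamical explanation is most convincing when it does not depend on special initial data, so one would like to know the future of every solution of a given model.

Teleparallel gravity (TG) describes gravitation through torsion [2], and coupling a scalar field to the torsion scalar $T$ gives a well-studied class of dark energy models [3]. Gonzalez-Espinoza and Otalora [4] found the critical points for a power-law coupling. Rodriguez-Benites et al. [5] added energy and momentum exchange with dark matter (DM) for the linear coupling. Kadam [6] combined the two extensions and studied the critical points of the resulting four-dimensional system.

These stability analyses are linear, so they control only solutions that start near a finite critical point. For couplings linear in $T$, or in the nonmetricity scalar, strong-coupling regimes and compactified phase portraits appear in Refs. [7–9]. In general relativity (GR), global theorems are known for an exponential potential with one fluid [10]. We know of no published global theorem for the model of Ref. [6].

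Here we prove one for the sector $F>0$, replacing local stability by a classification of all solutions. The classification contains four attractors absent from Refs. [4–6] and a region of bistability. We use the idea, developed by Heinzle and Uggla [11], that scaling symmetries produce monotone functions; the function in Lemma 3 is of their type. The main new tool is the monotone function of Lemma 5, which holds at arbitrary coupling strength.

Sec. II fixes conventions. Subsecs. III A and III B give the field equations and a compact autonomous system. Subsec. III C describes the end states and states the theorem, and Subsec. III D proves it. Sec. IV concludes.

## II. BASIC FORMULATION OF TELEPARALLEL GRAVITY

The tetrad $e^A{}_\mu$, with determinant $e$, defines the metric $g_{\mu\nu}=\eta_{AB}e^A{}_\mu e^B{}_\nu$ of signature $(-,+,+,+)$. With vanishing spin connection the torsion is $T^A{}_{\mu\nu}=\partial_\mu e^A{}_\nu-\partial_\nu e^A{}_\mu$, and

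$$T=\tfrac14T^{\alpha}{}_{\mu\nu}T_\alpha{}^{\mu\nu}+\tfrac12T^{\alpha}{}_{\mu\nu}T^{\nu\mu}{}_\alpha-T^\alpha{}_{\mu\alpha}T^{\beta\mu}{}_\beta .\tag{1}$$

For $e^A{}_\mu=\mathrm{diag}(1,a,a,a)$ this gives $T=6H^2$, where $H=\dot a/a$. This is the sign that reproduces the Friedmann equations of Refs. [4,6]. We set $\kappa^2=8\pi G=1$.

## III. INTERACTING SCALAR-TORSION GRAVITY

The action in the Sorkin-Schutz formalism is [5,6]

$$S=\int d^4x\,e\Big[-\frac T2-F(\phi)T^n-\Big(\frac1{V_2}-1\Big)\rho_m+f_2\Big]-\sum_{I=m,r}\int d^4x\,\big[e\rho_I+J_I^\nu\partial_\nu\ell_I\big].\tag{2}$$

The function $f_2$ contains the kinetic term, the potential and the momentum exchange. On a homogeneous background it equals $(\beta+\frac12)\dot\phi^2-V_1$. As in Ref. [6], we take

$$V_1=V_0e^{-\lambda\phi},\qquad V_2=e^{-Q\phi},\qquad F=F_0e^{-\sigma\phi}.\tag{3}$$

We assume $n\ge1$, $V_0>0$, $F_0>0$, $\sigma\ne0$ and $1+2\beta>0$.

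### A. Friedmann-Lemaître-Robertson-Walker Universe

Rescaling $\phi$ removes $\beta$ from the background equations and divides $(\lambda,\sigma,Q)$ by $\sqrt{1+2\beta}$. Reflecting $\phi$ reverses the signs of all three. We therefore work with $\beta=0$ and $\sigma>0$, and define

$$s=\frac{\sigma}{2n-1},\qquad \mu=\frac{\sigma}{n-1}\quad(\mu=\infty\text{ if }n=1).$$

Write $\psi=\dot\phi$, $N=\ln a$ and $g=FT^n>0$. The field equations are

$$W\equiv3H^2+(2n-1)g=\tfrac12\psi^2+\sum_i\rho_i,\tag{4}$$

$$\dot P=-3\psi^2-\sum_ik_i\rho_i,\qquad P\equiv6H+\frac{2ng}{H},\tag{5}$$

$$\dot\psi=-3H\psi+\sigma g+\sum_i\lambda_i\rho_i .\tag{6}$$

The sources $i=V,m,r$ are the potential, the effective DM density $\rho_m/V_2$ (from now on called $\rho_m$) and radiation:

$$\rho_i=c_ie^{-k_iN-\lambda_i\phi},\qquad (k_i,\lambda_i)=(0,\lambda),\ (3,-Q),\ (4,0).\tag{7}$$

By a *solution* we mean one with $H>0$ initially and all $c_i>0$. We set $N=0$ at the initial time.

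For any constants $v,\epsilon,\gamma$, put $M=P-v\psi$. Differentiate $M$ with Eqs. (5) and (6), and eliminate $\gamma\sum_i\rho_i$ with Eq. (4). This gives

$$\dot M+(\gamma-\epsilon)HM=-\Big(3-\frac\gamma2\Big)\psi^2+(3-\gamma+\epsilon)vH\psi-3\delta_0H^2-\delta_g\,g-\sum_i\delta_i\rho_i,\tag{8}$$

where

$$\delta_0=2\epsilon-\gamma,\qquad\delta_g=2n\epsilon+\sigma v-\gamma,\qquad\delta_i=k_i+\lambda_iv-\gamma .$$

### B. Dynamical Analysis in a Compact Phase Space

The variables of Ref. [6] are $x=\psi/(\sqrt6H)$, $y^2=V_1/(3H^2)$, $\varrho^2=\rho_r/(3H^2)$ and $u=-(2n-1)g/(3H^2)$. Our sector is $u<0$, where they are unbounded. We normalize by $P$ instead:

$$\theta=\frac{6H}P,\qquad X=\frac{6\psi}P,\qquad Y_i=\frac{12\rho_i}{P^2},\qquad d\tau=\frac P6dt=\frac{dN}\theta .$$

Then $u=-(2n-1)(1-\theta)/(n\theta)$. Thus $\theta=1$ is GR and $\theta=0$ is $u=-\infty$. Eq. (4) becomes

$$\frac{X^2}6+\sum_iY_i=w(\theta)\equiv\frac\theta n\big[2n-1-(n-1)\theta\big].\tag{9}$$

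Since $\theta\le w\le\min(1,2\theta)$, we have

$$W\le P^2/12,\qquad HP/2\le W\le HP,\qquad 0\le-d\ln P/dN\le6.\tag{10}$$

The definition of $P$ gives, with a constant $C_0>0$,

$$(1-\theta)\,\theta^{1-2n}=C_0\,e^{-\sigma\phi}P^{2n-2}.\tag{11}$$

Let a prime denote $d/d\tau$, and let $E=-(\ln P)'=\frac12X^2+\frac12\sum_ik_iY_i$. The autonomous system is

$$\begin{aligned}X'&=(E-3\theta)X+\frac{3\sigma}n\theta(1-\theta)+3\sum_i\lambda_iY_i,\\ Y_i'&=(2E-k_i\theta-\lambda_iX)Y_i,\\ \theta'&=\frac{\theta(1-\theta)\,[\sigma X+2(n-1)E]}{\theta+(2n-1)(1-\theta)}.\end{aligned}\tag{12}$$

It is smooth on the compact set $\mathcal K$ defined by Eq. (9), $0\le\theta\le1$ and $Y_i\ge0$. Let $\mathcal K^\circ$ be the part with $0<\theta<1$. Its orbits correspond to solutions of Eqs. (4)–(7), with some $c_i$ possibly zero.

### C. End States and Their Global Stability

We label each end state by $v=\lim\phi/N$ and $\epsilon=-\lim(\ln H)/N$. For $\epsilon>0$ the scale factor grows as $t^{1/\epsilon+o(1)}$. Along $\phi=vN$, the slowest-decaying source falls as $a^{-\gamma(v)}$, where

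$$\gamma(v)=\min\{\lambda v,\ 3-Qv,\ 4\}.$$

This function is concave. A source attaining the minimum is called *active*.

- **Critical point $B$.** This is the de Sitter point of Refs. [4,6], with $x=\varrho=0$, $y^2=s/(s+\lambda)$ and $u=\lambda/(s+\lambda)$. It lies in $u<0$ exactly when $-s<\lambda<0$.

- **Critical point $S$.** Consider $\mathcal G(v)=(6-\gamma(v))/\sqrt{6-v^2}$ on $|v|<\sqrt6$. It diverges at both ends, its sublevel sets are intervals, and it is constant on no interval. Hence it has a unique minimizer $v_S$. At $v=v_S$ there are weights $b_i\ge0$ on the active sources, with sum one, such that

$$\bar\lambda\,(6-v^2)=v(6-\gamma),\qquad\bar\lambda\equiv\sum_ib_i\lambda_i.\tag{13}$$

  The point $S$ has $u=0$, $x=v_S/\sqrt6$, $\rho_i/(3H^2)=b_i(1-x^2)$ and $\epsilon=\gamma(v_S)/2$. It is one of the coupled-quintessence points [12] called $G$, $F_R$, $H$, $D_M$, $C_R$ in Ref. [6]. These have $v=\lambda$, $4/\lambda$, $3/(\lambda+Q)$, $-2Q$, $-1/Q$ respectively.

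- **Critical point $K_M$.** With $\nu=3/(\mu-Q)$, this matter–torsion scaling point has

$$x=-\frac\nu{\sqrt6},\qquad y=\varrho=0,\qquad u=\frac{\nu-2Q}{2(s-Q)},\qquad\epsilon=\frac{\mu\nu}2 .$$

  Its special cases $Q=0$ and $n\to1$ appear in Ref. [4] and Refs. [5,6] respectively.

- **Torsion-dominated states $L$.** For $\lambda<-s$, let $v_L<0$ maximize $\gamma(v)+sv$, and put $\epsilon=(\gamma(v_L)-\sigma v_L)/(2n)$. Table I lists the possibilities. A solution *tends to $L$* if $u\to-\infty$ and $\psi^2/W\to0$, while $Ha^\epsilon$ has a finite positive limit, $\phi-v_LN$ has a finite limit, and the fractions $\rho_i/W$ tend to the tabulated values.

**Table I.** Torsion-dominated end states.

| Name | Condition | $v_L$ | $\epsilon$ | $(\rho_V,\rho_m,\rho_r)/W$ |
|---|---|---|---|---|
| $L_{Vm}$ | $Q<\min(s,-\lambda/4)$ | $\frac3{\lambda+Q}$ | $\frac{3(\lambda-\sigma)}{2n(\lambda+Q)}$ | $\big(\frac{Q-s}{\lambda+Q},\frac{\lambda+s}{\lambda+Q},0\big)$ |
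| $L_{Vr}$ | $Q>-\lambda/4$ | $\frac4\lambda$ | $\frac{2(\lambda-\sigma)}{n\lambda}$ | $\big(-\frac s\lambda,0,1+\frac s\lambda\big)$ |
| $L_{mr}$ | $s<Q<-\lambda/4$ | $-\frac1Q$ | $\frac{4Q+\sigma}{2nQ}$ | $\big(0,\frac sQ,1-\frac sQ\big)$ |

Put $\mathcal A=3-2Q(\mu-Q)$. We exclude six hypersurfaces by assuming

$$\lambda\notin\{-s,-\mu,-4Q\},\qquad Q\notin\{s,\mu/4\},\qquad\mathcal A\ne0.\tag{14}$$

For $n=1$ the conditions involving $\mu$ are void.

**Theorem.** *Every solution exists for all future time, and $a\to\infty$. Under condition (14), it tends to the state given in Table II. In the last row, $S$ and $L_{mr}$ each attract a nonempty open set of initial data, and the data tending to $K_M$ have measure zero.*

**Table II.** The future of every solution.

| Range of $\lambda$ | Further conditions | End state |
|---|---|---|
| $\lambda\ge0$ | none | $S$ |
| $-s<\lambda<0$ | none | $B$ |
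| $-\mu<\lambda<-s$ | none | $L$, as in Table I |
| $\lambda<-\mu$ | $Q>\mu/4$ | $S$ |
| $\lambda<-\mu$ | $Q<\min(s,\mu/4)$, $\mathcal A>0$ | $S$ |
| $\lambda<-\mu$ | $Q<\min(s,\mu/4)$, $\mathcal A<0$ | $K_M$ |
| $\lambda<-\mu$ | $s<Q<\mu/4$, $\mathcal A<0$ | $L_{mr}$ |
| $\lambda<-\mu$ | $s<Q<\mu/4$, $\mathcal A>0$ | $S$, $L_{mr}$ or $K_M$ |

The last two rows require $1<n<3/2$. An example of the bistable row is $(n,\sigma,\lambda,Q)=(\frac98,\frac14,-3,\frac13)$. The row for $B$ does not use condition (14), so $B$ attracts all solutions for every $Q$ whenever it lies in $u<0$.

The states $L$ can expand faster than linearly. For $(n,\sigma,\lambda,Q)=(2,3,-2,-3)$, every solution has $a\propto t^{4/3}$ asymptotically and $\rho_m/V_1\to1/4$. They can also behave unlike any finite critical point, as the following result, proved in the Appendix, shows.

**Proposition.** *If $4\epsilon>6+\gamma(v_L)$, then the deceleration parameter is unbounded along almost every solution that tends to $L$.*

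For $n=2$ and $Q=0$ this happens when $-\sigma/2<\lambda<-\sigma/3$.

### D. Proof of the Theorem

Below, $c$ and $C$ are positive constants that may depend on the solution. We use Barbalat's lemma [13]: a function on $[0,\infty)$ that converges and has bounded second derivative has first derivative tending to zero. All $\tau$-derivatives of smooth functions on $\mathcal K$ are bounded.

**Lemma 1.** *Solutions exist for all future time, and $N,\tau\to\infty$.*

*Proof.* The equations are regular for $H>0$, because $\partial P/\partial H>0$. The function $P$ decreases, with $H\le P/6$ and $|\psi|\le P/\sqrt6$. Hence $\phi$ and $N$ stay bounded on bounded time intervals. There $W\ge\rho_r\ge c$, so $H$ stays away from zero and the solution continues.

If $N$ were bounded for all time, then $\dot P\le-4\rho_r\le-c$, contradicting $P>0$. Finally, $d\tau\ge dN$. ∎

**Lemma 2.** *If $-s<\lambda<0$, the solution tends to $B$. If $\lambda=0$, it tends to $S$. If $\lambda>0$ or $\lambda<-s$, then $P\to0$.*

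*Proof.* Put $p=2n/(2n-1)$. From $P\ge2ng/H$ we get $W\le HP\le CP^pe^{s\phi}$. Since $V_1\le W$,

$$P^2\ge12V_0e^{-\lambda\phi},\qquad P^p\ge c\,e^{-(\lambda+s)\phi}.\tag{15}$$

Suppose that $P$ has a positive limit. Then $\int E\,d\tau<\infty$, so $X,Y_m,Y_r\to0$ and $X'\to0$. Eqs. (9) and (12) give

$$\theta\,\big[(2n-1)(s+\lambda)(1-\theta)+n\lambda\theta\big]\to0.\tag{16}$$

If $-s<\lambda<0$, Eq. (15) bounds $\phi$ on both sides and $P$ from below. By Eq. (11), $\theta$ stays away from zero. It therefore tends to the unique zero of the bracket in Eq. (16), which is $B$.

If $\lambda=0$, then $P$ and $Y_V$ are bounded below, and so is $\theta$. Eq. (16) gives $\theta\to1$, and the limit is $S$ with $v_S=0$.

In the remaining cases the bracket has no zero in $[0,1]$. A positive limit of $P$ would force $\theta\to0$, and so $\phi\to-\infty$. For $\lambda>0$ this contradicts Eq. (15). For $\lambda<-s$, Eq. (11) gives $W\ge ce^{s\phi}$, so $V_1/W\to0$. Then $-d\ln P/dN\ge3(W-V_1)/(HP)\ge1$ at late times, again a contradiction. ∎

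**Lemma 3.** *If $\theta\to1$ and $\sigma v_S+(n-1)\gamma(v_S)>0$, the solution tends to $S$.*

*Proof.* Use Eq. (8) with $v=v_S$ and $\gamma=2\epsilon=\gamma(v_S)$. Then $\delta_0=0$, $\delta_g>0$ and $\delta_i\ge0$. Define

$$Z_S=\ln(6-vX)-\tfrac12\sum_ib_i\ln Y_i=\ln M-\tfrac12\sum_ib_i\ln\rho_i+\text{const}.$$

This is bounded below, since $|X|\le\sqrt6$ and $Y_i\le1$. We have $\dot Z_S=\dot M/M+\epsilon H+\frac12\bar\lambda(\psi-vH)$, so Eqs. (8) and (13) give

$$(6-vX)Z_S'=-\frac{6(3-\epsilon)}{6-v^2}(X-v\theta)(X-v)-\frac{3\delta_g}n\theta(1-\theta)-3\sum_i\delta_iY_i .$$

Now $(X-v\theta)(X-v)\ge\frac12(X-v)^2-\frac12v^2(1-\theta)^2$. For $\theta$ near one, the $\delta_g$ term absorbs the error $(1-\theta)^2$. Thus $Z_S'\le-c[(X-v)^2+\sum_i\delta_iY_i]$ at late times. It follows that $X\to v$ and $X'\to0$, and that the inactive $Y_i$ tend to zero.

For active sources $k_i=\gamma-\lambda_iv$. The first equation of (12) therefore gives $\sum_i\lambda_iY_i\to v(6-\gamma)/6=\bar\lambda(1-v^2/6)$. Also $\sum_iY_i\to1-v^2/6$. As $\lambda\ne-4Q$, at most two sources are active, and their slopes $\lambda_i$ differ. Hence $Y_i\to b_i(1-v^2/6)$. ∎

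**Lemma 4.** *If $\lambda<-s$, $\theta\to0$ and $\sigma v_L+(n-1)\gamma(v_L)<0$, the solution tends to $L$.*

*Proof.* Use Eq. (8) with the values $v,\gamma,\epsilon$ of $L$. Then $\delta_g=0$, $\delta_0>0$ and $\delta_i\ge0$. The two active sources have $\lambda_i+s$ of opposite signs.

Put $\xi=\phi-vN$ and $\Pi=C_1(Pe^{(\gamma-\epsilon)N})^p$. For suitable constants $C_1,C_2>0$, Eqs. (9) and (11) give

$$\frac{\rho_i}W=\frac{1+O(\theta)}\Pi\,c_ie^{-(\lambda_i+s)\xi-\delta_iN},\qquad\theta=C_2(1+O(\theta))\,\Pi^{1-2/p}e^{s\xi-\delta_0N}.\tag{17}$$

The factor $1+O(\theta)$ in the first formula is the same for all $i$. Since $\rho_i\le W$ for both active sources, $\ln\Pi\ge c|\xi|-C$.

Next, $X^2\le12\theta$ gives $M/P\to1$, and $H^2\le\theta W/3$. Absorbing the cross term in Eq. (8), we find at late times

$$\frac d{dN}\ln\big(Me^{(\gamma-\epsilon)N}\big)\le C\theta-c\,\frac{\psi^2}W .\tag{18}$$

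Hence $\ln\Pi$ and $\xi$ are $o(N)$, and Eq. (17) gives $\ln\theta=-\delta_0N+o(N)$. So $\theta$ is integrable in $N$. Eq. (18) now shows that $\Pi$ has a positive limit $\Pi_\infty$, that $\xi$ is bounded, and that $\int(\psi^2/W)\,dN<\infty$.

Let $\mathcal U(\xi)=\sum_{\rm active}c_ie^{-(\lambda_i+s)\xi}$. It is strictly convex, with a minimum at some $\xi_*$. By Eq. (4), Eq. (6) can be written as

$$\dot\psi=\sum_i(\lambda_i+s)\rho_i+\tfrac s2\psi^2-3sH^2-3H\psi.\tag{19}$$

Differentiate the bounded quantity $J=(\xi-\xi_*)\psi/P$. The quantities $\psi^2/W$, $H^2/W$, $|\psi|/P$ and the inactive $\rho_i/W$ are all integrable in $N$. Using Eq. (10), we obtain

$$\frac{dJ}{dN}\le-c\,(\xi-\xi_*)\frac{d\,\mathcal U}{d\xi}+(\text{integrable terms}).$$

Therefore $\int(\xi-\xi_*)^2dN<\infty$. Along some sequence of times, both $\xi\to\xi_*$ and $\psi^2/W\to0$. Eq. (4) reads

$$\frac{\psi^2}{2W}+\frac{\mathcal U(\xi)}{\Pi_\infty}\to1,$$

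so that sequence gives $\Pi_\infty=\mathcal U(\xi_*)=\min\mathcal U$. The same relation then forces $\xi\to\xi_*$ and $\psi^2/W\to0$ along the whole solution.

The limiting fractions sum to one and satisfy $\sum_i(\lambda_i+s)\rho_i/W=0$, which gives Table I. Finally, $H=\theta P/6$ and Eq. (17) show that $Ha^\epsilon$ has a positive limit. ∎

**The first three rows of Table II.** Lemma 2 covers $-s<\lambda\le0$.

For $\lambda>0$, Eq. (15) and $P\to0$ give $\phi\to+\infty$, so $\theta\to1$ by Eq. (11). The function $\mathcal G$ is decreasing at $v=0$, so $v_S>0$. Also $\mathcal G(v_S)\le\mathcal G(0)$ gives $\gamma(v_S)\ge0$. Lemma 3 applies.

For $-\mu<\lambda<-s$, Eq. (15) gives $e^{-\sigma\phi}P^{2n-2}\ge cP^{2(n-1)-2\sigma/|\lambda|}\to\infty$, so $\theta\to0$. Moreover $\sigma v_L+(n-1)\gamma(v_L)\le[\sigma+(n-1)\lambda]v_L<0$. Lemma 4 applies.

**The range $\lambda<-\mu$.** Here $n>1$, and Eq. (15) no longer decides whether torsion dominates. Let $\nu>0$ solve $\gamma(-\nu)=\mu\nu$. Exactly one source $j$ is active at $-\nu$:

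$$j=m,\quad\nu=\frac3{\mu-Q}\quad(Q<\mu/4);\qquad\qquad j=r,\quad\nu=\frac4\mu\quad(Q>\mu/4).$$

In Eq. (8) take $v=-\nu$ and $\gamma=2\epsilon=\mu\nu\le4$. Then $\delta_0=\delta_g=\delta_j=0$, the other two $\delta_i$ are positive, and $\lambda_j+\mu>0$. With $M=P+\nu\psi$ and $\xi=\phi+\nu N$,

$$\dot M+\epsilon HM=-(3-\epsilon)\psi\dot\xi-\sum_i\delta_i\rho_i.\tag{20}$$

The key step is to introduce the Hubble rate $h$ that would give the same $M$ and $\phi$ if $\dot\xi$ vanished. At fixed $\phi$, let $\mathcal P(h)$ and $\mathcal W(h)$ be $P$ and $W$ evaluated at Hubble rate $h$. They satisfy $\mathcal W_h=h\mathcal P_h$. Define

$$z=\frac{\mathcal P(h)}{6h}=1+Ce^{-\sigma\phi}h^{2n-2},\qquad\mathcal M(h)=\mathcal P(h)-\nu^2h=h(6z-\nu^2),$$

$$R=\frac{\mathcal W(h)}{h^2}-\frac{\nu^2}2=3-\frac{\nu^2}2+\frac{3(2n-1)}n(z-1),\qquad\Delta=\mathcal M_h=6-\nu^2+6(2n-1)(z-1).$$

The function $\mathcal M$ is convex, and $\Delta>2R$. Let $h_*\ge0$ be the value above which $R>0$. Then $\mathcal M$ is strictly increasing for $h\ge h_*$.

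Since $\psi^2\le2W$, we have $M\ge\mathcal P(H)-\nu\sqrt{2\mathcal W(H)}$. The right side has $H$-derivative $\mathcal P_H(1-\nu H/\sqrt{2\mathcal W})$, so its minimum is $\mathcal M(h_*)$, attained only at $H=h_*$. There is therefore a unique positive $h\ge h_*$ with $\mathcal M(h)=M$. From now on $h$, $z$, $R$ and $\Delta$ refer to this value.

The quantities $z$ and $h/H$ are smooth functions on $\mathcal K^\circ$, and they satisfy

$$\frac hH(6z-\nu^2)=\frac{6+\nu X}\theta,\qquad z-1=\frac{1-\theta}\theta\Big(\frac hH\Big)^{2n-2}.\tag{21}$$

Hence $\theta\to0$ implies $z\to\infty$. In the region $\mu z\ge\nu$ we have $2R\ge6z-\nu^2\ge2\nu/\mu$, and there $\theta\to1$ implies $z\to1$.

**Lemma 5.** *On $\mathcal K^\circ$, the quantities $\psi+\nu h$ and $\dot\xi=\psi+\nu H$ both have the sign of $h-H$, and $\sum_i\rho_i\le h^2R$. Furthermore,*

$$\frac{\Delta\,\dot z}{2(n-1)(z-1)}+3(\mu z-\nu)\dot\xi=-\frac Dh,\qquad D\equiv(3-\epsilon)(\psi+\nu h)\dot\xi+\sum_i\delta_i\rho_i\ge0.\tag{22}$$

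*Where $\rho_j>0$ and $\mu z\ne\nu$, define $\Omega=\rho_j/(h^2R)\le1$ and $Z=U(z)-\ln\Omega$, with*

$$\frac{dU}{dz}=\frac{\Delta\,\Phi}{6(n-1)(z-1)R\,(\mu z-\nu)},\qquad\Phi(z)=(\lambda_j+\mu)R-3(\mu z-\nu).$$

*Then*

$$\dot Z=-\frac{(\lambda_j+\mu)\,D}{3h\,(\mu z-\nu)}.\tag{23}$$

*Proof.* The definition of $h$ gives

$$\nu(\psi+\nu h)=\mathcal P(h)-\mathcal P(H),\qquad\nu(\psi+\nu H)=\mathcal M(h)-\mathcal M(H).$$

The sign statements follow from monotonicity, except for $\psi+\nu H$ when $H<h_*$. In that case $H<h$ and $|\psi|\le\sqrt{2W}<\nu H$, so the statement again holds.

Next consider $f(\eta)=\mathcal W(\eta)-(M-\mathcal P(\eta))^2/(2\nu^2)$. It satisfies $f(H)=\sum_i\rho_i$, $f(h)=h^2R$ and $f_\eta=\mathcal P_\eta\,(M-\mathcal M(\eta))/\nu^2$. Between $H$ and $h$, the factor $M-\mathcal M(\eta)$ has the sign of $h-H$. This follows from monotonicity if $H>h$, and from convexity if $H<h$. Hence $f(H)\le f(h)$.

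Put $\tilde h=he^{\epsilon N}$. Then $z-1=Ce^{-\sigma\xi}\tilde h^{2n-2}$, so

$$\frac{d\ln\tilde h}{dt}=\frac{\dot z}{2(n-1)(z-1)}+\frac\mu2\dot\xi .$$

Inserting $Me^{\epsilon N}=\tilde h(6z-\nu^2)$ into Eq. (20) gives Eq. (22).

Since $\delta_j=0$, we have $\Omega=c_je^{-\lambda_j\xi}/(\tilde h^2R)$. Differentiating,

$$(\lambda_j+\mu)\dot\xi=-\frac{d\ln\Omega}{dt}-\frac{\Delta\,\dot z}{2(n-1)(z-1)R}.$$

Eliminating $\dot\xi$ from Eq. (22) gives Eq. (23). ∎

Along a solution, $D\ge\delta_V\rho_V>0$. By Eq. (22), $\mu z-\nu$ can therefore cross zero only downward, and at most once. So $Z$ is eventually monotone.

The function $\Phi$ is linear, $\Phi=\Phi_0+\Phi_1(z-1)$, with

$$(\Phi_0,\Phi_1)=\Big(\nu,\frac{3\sigma}n\Big)\quad(j=r),\qquad(\Phi_0,\Phi_1)=\Big(\frac{3\mathcal A}{2(\mu-Q)},\frac{3(2n-1)}n(s-Q)\Big)\quad(j=m).\tag{24}$$

It has a zero $z_*>1$ exactly when $\Phi_0\Phi_1<0$.

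**Lemma 6.** *If $\lambda<-\mu$, then $\theta\to0$, or $\theta\to1$, or the solution tends to $K_M$. The last case requires $\Phi_0\Phi_1<0$.*

*Proof.* Let $\omega\subset\mathcal K$ be the set of limit points of the solution. It is connected and invariant in both time directions. We show in three steps that $\omega\cap\mathcal K^\circ$ can contain only $K_M$.

*Step 1: the sources $i\ne j$ vanish on $\omega\cap\mathcal K^\circ$.* Take a sequence of times along which $\theta$ has a limit in $(0,1)$. By Eq. (11), $P^2$ is comparable to $e^{\mu\phi}$, so $\phi\to-\infty$ by Lemma 2. Each $Y_i$ is comparable to

$$e^{-k_iN-(\lambda_i+\mu)\phi}=e^{-\delta_iN-(\lambda_i+\mu)\xi}.$$

The bound $Y_j\le1$ gives $\xi\ge-C$. For $i\ne j$, the left expression tends to zero if $\lambda_i+\mu<0$, and the right one does otherwise.

*Step 2: $Y_j>0$ on $\omega\cap\mathcal K^\circ$.* Otherwise $\omega$ contains an orbit in $\mathcal K^\circ$ with all $Y_i=0$. We claim that this orbit has a point with $\mu z>\nu$. This is clear if $\nu\le\mu$, so let $\nu>\mu$, which implies $\mu<2$.

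On the orbit $X^2=6w(\theta)$, and $\theta'$ has the sign of $X(X+\mu)$, which is positive near $\theta=1$. Backward in time, the orbit therefore tends either to $\theta=0$, where $z\to\infty$, or to the fixed point $X=-\mu$. At that fixed point $\nu\theta\le\nu w=\nu\mu^2/6<\mu$, so $\dot\xi<0$. Eq. (22) with $\dot z=0$ then gives $3(\mu z-\nu)=-(3-\epsilon)(\psi+\nu h)/h>0$. This proves the claim.

The solution thus has $\mu z>\nu$ at arbitrarily late times, and hence at all times. So $Z$ decreases. But $Z\to+\infty$ along a sequence approaching the point just found, because $\Omega\to0$ there. This is a contradiction.

*Step 3: the remaining points are equilibria.* Take an orbit in $\omega\cap\mathcal K^\circ$. Wherever $\mu z\ne\nu$ on it, $Z$ equals the limit of $Z$ along the solution, so $D=0$ by Eq. (23). On any time interval where $\mu z=\nu$, Eq. (22) gives $D=0$. By continuity, $D$ vanishes on the whole orbit.

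Lemma 5 now gives $h=H$, $\dot\xi=0$ and $\dot z=0$. It follows that $\rho_j=H^2R$ and $H\propto a^{-\epsilon}$, and Eq. (6) becomes

$$(3-\epsilon)\nu+\frac{3\sigma}n(z-1)+\lambda_jR=0.$$

The left side equals $\Phi(z)$. Hence $z=z_*$ and $j=m$, and this point is $K_M$.

The values of $\theta$ on $\omega$ form an interval that meets $(0,1)$ in at most one point. This proves the lemma. ∎

**The last five rows of Table II.** Four observations select among the alternatives of Lemma 6.

1. *If $\Phi_1>0$, then $\theta\to0$ is impossible.* It would give $z\to\infty$, with $Z$ decreasing and $Z\ge U(z)$. But $z\,dU/dz$ has a positive limit, so $U\to+\infty$.

2. *If $\Phi_0<0$, then $\theta\to1$ is impossible.* Here $\nu<2Q<\mu$, so $Z$ always decreases, and $\theta\to1$ would give $z\to1$. But $(z-1)\,dU/dz$ has a negative limit as $z\to1$, so $U\to+\infty$.

3. *If $\Phi_0>0$, then $\theta\to1$ implies convergence to $S$.* The derivative of $\mathcal G$ is positive at $v=0$. If $\nu<\sqrt6$, its sign at $v=-\nu$ is that of $-\Phi_0$. So in all cases $-\nu<v_S<0$. On this interval the concave function $\gamma(v)+\mu v$ is positive, and Lemma 3 applies.

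4. *If $\Phi_1<0$, then $\theta\to0$ implies convergence to $L_{mr}$.* Here $s<Q<\mu/4<-\lambda/4$, so $v_L=-1/Q$. Then $\gamma(v_L)+\mu v_L=4-\mu/Q<0$, and Lemma 4 applies.

Together with Eq. (24), these give all five rows.

In the last row $\Phi_0>0>\Phi_1$. Since $\Phi(\nu/\mu)>0$, we have $\mu z_*>\nu$, and $U$ has a strict maximum at $z_*$. Consider the open sets

$$O_\pm=\{\mu z>\nu,\ \ \pm(z-z_*)>0,\ \ Z<U(z_*)\}.$$

Both contain initial data: take $h=H$, $z$ close to $z_*$, and small inactive sources. Every interior point of $\mathcal K$ is realized by initial data, because $\lambda\ne-\mu$.

While $\mu z>\nu$, we have $U(z)\le Z\le Z(0)<U(z_*)$, so $z$ stays away from $z_*$. A solution that leaves this region keeps $z<\nu/\mu<z_*$. By Lemma 6, $\theta\to0$ on $O_+$ and $\theta\to1$ on $O_-$.

Finally, the Appendix shows that $K_M$ is a hyperbolic saddle in this row, so its stable manifold has measure zero. This completes the proof of the Theorem. ∎

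## IV. SUMMARY AND CONCLUSION

For $n\ge1$, $F_0>0$ and $\beta>-1/2$, and outside the hypersurfaces (14), Table II gives the future of every expanding flat solution of the model of Ref. [6]. There are no future singularities, limit cycles or attracting heteroclinic cycles.

De Sitter space with $u<0$ is a global attractor exactly when $-\sigma/(2n-1)<\lambda<0$, for any DM interaction. In the adjacent range $-\sigma/(n-1)<\lambda<-\sigma/(2n-1)$, no solution approaches any finite critical point. The attractor is then a torsion-dominated power law, which linearization in the usual variables cannot detect. For $\lambda<-\sigma/(n-1)$, the interaction can make $K_M$ the global attractor or, when $1<n<3/2$, produce two competing attractors.

We have not classified the cases $F_0<0$, $n<1$ or $\beta\le-1/2$, nor the futures on the excluded hypersurfaces. In particular, the numerical example of Ref. [6] has $u>0$ and lies outside the Theorem. Inhomogeneous perturbations of the attractors also remain to be studied.

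## APPENDIX

### Linearization at $K_M$ and $B$

Both points have a single source $j$ and satisfy $\sigma v+2(n-1)\epsilon=0$. Let $\hat g=g/H^2$ and $R=\rho_j/H^2$ at the point, so that $(3-\epsilon)v=\sigma\hat g+\lambda_jR$. Perturb $\phi$ by $\xi$ and $\ln H$ by $\alpha$. Eqs. (4) and (6) give

$$\big[2R+2(n-1)(2n-1)\hat g\big]\alpha=v\xi_N+\big[(2n-1)\sigma\hat g-\lambda_jR\big]\xi,$$

$$\xi_{NN}+(3-\epsilon)\xi_N+v\alpha_N=2\big[(n-1)\sigma\hat g-\lambda_jR\big]\alpha-(\sigma^2\hat g+\lambda_j^2R)\xi .$$

Eliminating $\alpha$ yields

$$\xi_{NN}+(3-\epsilon)\xi_N+m_*^2\,\xi=0,\qquad m_*^2=\frac{\hat gR\,[\sigma+(n-1)\lambda_j]\,[\sigma+(2n-1)\lambda_j]}{3(1-nu)}.$$

The two remaining eigenvalues, for the densities $i\ne j$, are $-\delta_i<0$. At $K_M$ the sign of $m_*^2$ is that of $s-Q$, so $K_M$ is a hyperbolic saddle when $Q>s$.

At $B$, for either sign of $F_0$,

$$m_*^2=\frac{3\lambda\sigma\,[\sigma+(n-1)\lambda]}{(n-1)(2n-1)\lambda-\sigma},$$

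in agreement with Eq. (67) of Ref. [4]. This is negative for the values $n=2$, $\lambda=0.8$, $\sigma=12.2$ used in Ref. [6], whatever the value of $\beta>-1/2$. So $B$ is a saddle there, and the condition $\sigma>0$, $n>1/2$ given in that paper is not sufficient for stability.

### Proof of the Proposition

Differentiating $P$ along a solution that tends to $L$ gives $\dot H/H^2=O(1)+(s+o(1))\psi/H$. It is therefore enough to show that $\psi/H$ is unbounded for almost all such data.

Fix the $c_i$, and put $\pi=a^3\psi$. Eq. (4) determines $P(\phi,\pi,N)$. The evolution of $(\phi,\pi)$ in $N$ is generated by the Hamiltonian $a^3P$, so it preserves area.

Use the notation of Lemma 4. For each integer $l\ge1$, let $\Sigma_l$ be the set of data for which

$$|\psi|\le lH,\qquad|\xi|\le l,\qquad H\le le^{-\epsilon N}\qquad\text{for all }N\ge l.$$

Every solution that tends to $L$ with bounded $\psi/H$ belongs to some $\Sigma_l$. The constants below are uniform on $\Sigma_l$.

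The function $\mathcal U_N(\xi)=\sum_ic_ie^{-(\lambda_i+s)\xi-\delta_iN}$ is uniformly convex. Its minimizer $\xi_0(N)$ is bounded and has bounded derivative. By Eq. (19),

$$\frac d{dN}\big(\psi e^{\epsilon N}\big)=-\frac{e^{s\xi+\delta_0N}}{He^{\epsilon N}}\,\partial_\xi\mathcal U_N+O(1).$$

Suppose $|\xi-\xi_0|=d$ at some time $N\ge l$. Since $d\xi/dN$ is bounded, $|\xi-\xi_0|\ge d/2$ over a following interval of length $cd$. On that interval $\psi e^{\epsilon N}$ changes by at least $ce^{\delta_0N}d^2-C$. As $|\psi e^{\epsilon N}|\le l^2$, we conclude that $d\le Ce^{-\delta_0N/2}$.

Also $|\pi|\le l^2e^{(3-\epsilon)N}$. At time $N$, the image of $\Sigma_l$ thus lies in a rectangle of area at most

$$Ce^{(3-\epsilon-\delta_0/2)N}=Ce^{(6+\gamma-4\epsilon)N/2},$$

which tends to zero. By area preservation, $\Sigma_l$ has measure zero. Taking the union over $l$ and integrating over $c_m$ and $c_r$ proves the Proposition. ∎
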